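\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sR}{\mathsf R}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\ent}{\mathbf H}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title[Mixed-norm inequalities of Dynkin shape]
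{Characterization of mixed-norm inequalities of Dynkin shape and boundedness of metaplectic Wigner distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estimates for Wigner-type distributions on modulation spaces are inequalities between mixed norms taken in different linear coordinates. We determine exactly for which numbers of exponents such inequalities are decided by testing on subspaces. If the norms have $k_0,\dots,k_m$ exponents, this happens for all coordinates and all exponents in $(0,\infty]$ if and only if $\sum_j(1-1/k_j)<2$, that is, if and only if the associated star graph is a Dynkin diagram. This is a mixed-norm counterpart of the finiteness theorem of Bennett, Carbery, Christ and Tao for Brascamp--Lieb inequalities. The diagram $E_6$ yields the full range of exponents for the boundedness of every metaplectic Wigner distribution from modulation spaces to modulation and Wiener amalgam spaces, and for the corresponding pseudodifferential operators.
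\end{abstract}

\maketitle

\section{INTRODUCTION}
For $f_1,f_2\in\cS(\R^d)$ and $\tau\in[0,1]$, the $\tau$-Wigner distribution is
\[
W_\tau(f_1,f_2)(x,\xi)=\int_{\R^d}f_1(x+\tau t)\overline{f_2(x-(1-\tau)t)}e^{-2\pi it\cdot\xi}\,dt .
\]
The value $\tau=1/2$ gives Wigner's distribution of 1932, and $\tau=0$ gives the Rihaczek distribution. Pairing them with a symbol defines the Weyl and Kohn--Nirenberg operators. Cordero and Rodino \cite{CR1,CR2} placed these distributions, together with the short-time Fourier transform, in the family of \emph{metaplectic Wigner distributions}
\[
W_\cA(f_1,f_2)=\mu(\cA)(f_1\otimes\overline{f_2}).
\]
Here $\cA$ is a symplectic $4d\times4d$ matrix and $\mu(\cA)$ is its metaplectic operator.

Following Guo, Chen, Fan and Zhao \cite{GCFZ}, we call BMM the problem of finding all exponents for which
\begin{equation}\label{BMM}
\|W_\cA(f_1,f_2)\|_{M^{p,q}(\R^{2d})}\lesssim\|f_1\|_{M^{p_1,q_1}(\R^d)}\|f_2\|_{M^{p_2,q_2}(\R^d)},\qquad f_1,f_2\in\cS(\R^d).
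\end{equation}
We call BMW the same problem with the Wiener amalgam space $W(\mathscr FL^p,L^q)$ as target. For the Wigner distribution, BMM was studied by Toft \cite{Toft} and solved by Cordero--Nicola \cite{CN} and Cordero \cite{Cor}. The paper \cite{GCFZ} treats BMM and BMW for all $W_\tau$, also with weights, and shows that the answer to BMW changes at $\tau=0,1$. For general $\cA$, estimates with equal exponents are given in \cite{CR2}. F\"uhr and Shafkulovska \cite{FS} determined the metaplectic operators that preserve $M^{p,q}$.

In \cite{GCFZ} each problem is converted into an inequality between mixed norms. The necessary conditions come from sequences supported on a few subspaces. Their sufficiency is then shown case by case, by combining convolution, Minkowski and embedding inequalities. We ask when subspaces give the complete answer to a problem of this kind.

A \emph{mixed structure of length $k$} on $\R^n$ is a pair $\cN=(y,\mathbf r)$, where
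\[
y=(y_1,\dots,y_k):\R^n\longrightarrow\R^{n_1}\times\dots\times\R^{n_k},\qquad n_i\ge0,
\]
is a linear isomorphism and $\mathbf r=(r_1,\dots,r_k)\in(0,\infty]^k$. The mixed Lebesgue (quasi-)norm $\|F\|_\cN$ is obtained by taking the $L^{r_k}$ norm in $y_k$, then the $L^{r_{k-1}}$ norm in $y_{k-1}$, and so on. Thus $y_1$ is the outermost variable. Sequence norms $l^{\mathbf r}$ are taken in the same order, and the amalgam norm is
\[
\|F\|^*_\cN=\Big\|\Big(\sup_{\fl{y(w)}=\nu}|F(w)|\Big)_{\nu\in\Z^n}\Big\|_{l^{\mathbf r}}.
\]
Given mixed structures $\cN_0,\dots,\cN_m$ on $\R^n$, $m\ge1$, we consider the inequalities
\begin{align}
\|F_1\cdots F_m\|^*_{\cN_0}&\lesssim\|F_1\|^*_{\cN_1}\cdots\|F_m\|^*_{\cN_m},\label{AM}\\
\|F_1\cdots F_m\|_{\cN_0}&\lesssim\|F_1\|_{\cN_1}\cdots\|F_m\|_{\cN_m}.\label{LE}
\end{align}
For a subspace $V\subset\R^n$, let $\rho_i$ be the rank of $(y_1,\dots,y_i)$ on $V$, with $\rho_0=0$, and put
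\[
D_\cN(V)=\sum_{i=1}^k\frac{\rho_i-\rho_{i-1}}{r_i}.
\]
Either of \eqref{AM} and \eqref{LE} implies the \emph{subspace condition}
\begin{equation}\label{SC}
D_{\cN_0}(V)\le D_{\cN_1}(V)+\dots+D_{\cN_m}(V)\qquad\text{for all subspaces }V\subset\R^n.
\end{equation}

The list of lengths $(k_0,\dots,k_m)$ is the \emph{shape} of the problem. We say that it is a \emph{Dynkin shape} if
\begin{equation}\label{DY}
\sum_{j=0}^m\Big(1-\frac1{k_j}\Big)<2 .
\end{equation}
Equivalently, the star graph with a central vertex and arms of $k_0-1,\dots,k_m-1$ further vertices is a Dynkin diagram. Up to order and to entries equal to $1$, the Dynkin shapes are
\[
(k,l):\ A_{k+l-1},\quad (2,2,k):\ D_{k+2},\quad (2,3,3):\ E_6,\quad (2,3,4):\ E_7,\quad (2,3,5):\ E_8 .
\]
Our main result consists of the next two theorems.

\begin{theorem}[Characterization for Dynkin shapes]\label{thm-main}
Let $\cN_0,\dots,\cN_m$ be mixed structures on $\R^n$ of Dynkin shape, with arbitrary coordinates and arbitrary exponents in $(0,\infty]$.
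\begin{enumerate}
\item[(a)] The inequality \eqref{AM} holds if and only if \eqref{SC} holds.
\item[(b)] The inequality \eqref{LE} holds if and only if \eqref{SC} holds and is an equality for $V=\R^n$.
\end{enumerate}
Moreover, it is enough to verify \eqref{SC} for $\dim V\le6$.
\end{theorem}

\begin{theorem}[Failure for all other shapes]\label{thm-fail}
For every shape violating \eqref{DY} there are mixed structures of this shape on some $\R^n$, $n\le6$, with coordinates in $GL(n,\Z)$ and exponents in $(1,\infty)$, such that \eqref{SC} holds, with equality for $V=\R^n$, while both \eqref{AM} and \eqref{LE} fail.
\end{theorem}

The closest earlier result is the finiteness theorem of Bennett, Carbery, Christ and Tao \cite{BCCT1,BCCT2}; see also \cite{Mal}. A Brascamp--Lieb inequality is the case of \eqref{LE} in which $k_0=1$ and each other structure has length two and inner exponent $\infty$. For these exponents subspaces suffice for every $m$. The proof splits the inequality along a critical subspace. With general exponents that splitting would require Minkowski's inequality in the wrong direction, and Theorem \ref{thm-fail} shows that the obstacle is real. A link between Brascamp--Lieb inequalities and quivers was suggested in \cite{BCCT1} and developed in \cite{CD,Hu}. Here quiver representations serve to remove the terms of the wrong sign.

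For the shape $(2,2,2,2)$, the failure of subspace tests is in essence known from additive combinatorics. The inequality
\[
\sum_{z\in\Z}\sup_{x-y=z}|a(x)b(y)c(x+y)|\lesssim\|a\|_{l^r}\|b\|_{l^r}\|c\|_{l^r}
\]
has this shape. For indicator functions it is the sum-difference estimate of Katz and Tao \cite{KT}, with exponent $3/r$, which arises in the Kakeya problem. Subspaces predict the exponent $3/2$, whereas the true exponent lies between $1.77898$ and $11/6$ and, to our knowledge, is still unknown; see \cite{Tao}.

We now return to BMM and BMW, which have shape $(2,3,3)$. Write $\cA=(A_{ab})_{a,b=1}^4$ in $d\times d$ blocks and set
\begin{equation}\label{defZ}
Z_1=\begin{pmatrix}A_{31}&A_{33}\\A_{41}&A_{43}\end{pmatrix},\qquad
Z_2=\begin{pmatrix}-A_{32}&A_{34}\\-A_{42}&A_{44}\end{pmatrix}.
\end{equation}
For a nonzero $w=(x,\xi)\in\R^{2d}$ and $j=1,2$, put $e_j(w)=p_j$ if $\xi=0$, and $e_j(w)=q_j$ if $\xi\ne0$.

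\begin{theorem}[Characterization of BMM and BMW]\label{thm-W}
Let $\cA$ be a symplectic $4d\times4d$ matrix and let $p,q,p_j,q_j\in(0,\infty]$. Then \eqref{BMM} holds if and only if, for $j=1,2$ and all nonzero $w,w_1,w_2\in\R^{2d}$,
\begin{align}
e_j(w)&\le p&&\text{whenever }Z_jw=0,\label{C1}\\
e_j(w)&\le q&&\text{whenever }Z_jw\ne0,\label{C2}\\
\frac1p+\frac1q&\le\frac1{e_1(w_1)}+\frac1{e_2(w_2)}&&\text{whenever }Z_1w_1=Z_2w_2\ne0.\label{C3}
\end{align}
The same statement holds with target $W(\mathscr FL^p,L^q)(\R^{2d})$, if the block rows $3,4$ in \eqref{defZ} are replaced by the block rows $1,2$.
\end{theorem}

These are at most twelve inequalities, selected by linear algebra on $\cA$. They contain the unweighted theorems of \cite{CN,Cor,GCFZ}; see Remark \ref{rk-ex}. Weights are not considered in this paper.

Section 2 collects the tools. Section 3 proves an algebraic form of Theorem \ref{thm-main}, which is the core of the paper. Section 4 applies it to Shannon entropy and constructs the counterexamples of Theorem \ref{thm-fail}. Theorem \ref{thm-W} is proved in Section 5, and Section 6 treats pseudodifferential operators.

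\textbf{Notations:} Constants in $\lesssim$ and $\sim$ may depend on the linear maps, subspaces and exponents, but not on the functions. We write $B_T$ for the ball of radius $T$ about the origin, $\fl{\cdot}$ for the coordinatewise integer part, and $p'$ for the conjugate exponent. We put $1/\infty=0$. Random variables take finitely many values, and $\ent$ denotes Shannon entropy.

\section{PRELIMINARIES}

\subsection{Time-frequency representations}
Let $T_xf(t)=f(t-x)$, $M_\xi f(t)=e^{2\pi it\cdot\xi}f(t)$ and $V_gf(x,\xi)=\langle f,M_\xi T_xg\rangle$. The norm of $M^{p,q}$ is the $L^p$ norm of $V_gf$ in $x$ followed by the $L^q$ norm in $\xi$. The norm of $W(\mathscr FL^p,L^q)$ is the $L^p$ norm in $\xi$ followed by the $L^q$ norm in $x$. We fix $g(t)=2^{d/4}e^{-\pi|t|^2}$, so that $|V_gg(w)|=e^{-\pi|w|^2/2}$.

\begin{lemma}[See \cite{GS}]\label{lm-GS}
Let $p,q\in(0,\infty]$. All nonzero Schwartz windows define equivalent norms on $M^{p,q}$. Moreover, for $f\in M^{p,q}$ and finitely supported $a$,
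\[
\Big\|\Big(\sup_{\fl w=\gamma}|V_gf(w)|\Big)_{\gamma\in\Z^{2d}}\Big\|_{l^{p,q}}\lesssim\|f\|_{M^{p,q}},\qquad
\Big\|\sum_{\gamma\in\Z^{2d}}a_\gamma M_{\gamma_2}T_{\gamma_1}g\Big\|_{M^{p,q}}\lesssim\|a\|_{l^{p,q}}.
\]
Here $l^{p,q}$ means $l^p$ in $\gamma_1$ followed by $l^q$ in $\gamma_2$.
\end{lemma}

Let $\Phi=W_\cA(g,g)\in\cS(\R^{2d})$ and $w_j=(x_j,\xi_j)$. The symplectic covariance of the short-time Fourier transform \cite[Section 9.4]{Gro} gives
\begin{equation}\label{cov}
|V_\Phi W_\cA(f_1,f_2)(z,\zeta)|=|V_gf_1(w_1)|\,|V_gf_2(w_2)|,\qquad(z,\zeta)=\cA(x_1,x_2,\xi_1,-\xi_2).
\end{equation}
In the notation \eqref{defZ}, we have $\zeta=Z_1w_1-Z_2w_2$.

\subsection{Function spaces}
The norm $\|F\|^*_\cN$ is the $\cN$-norm of the step function of local suprema of $|F|$. In particular $\|F\|_\cN\le\|F\|^*_\cN$.

\begin{lemma}[Test functions]\label{lm-test}
Let $V\subset\R^n$ be a subspace and $\Omega_T=(V\cap B_T)+B_1$. For $T\ge1$,
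\[
\|1_{\Omega_T}\|_\cN\sim\|1_{\Omega_T}\|^*_\cN\sim T^{D_\cN(V)}.
\]
\end{lemma}
\begin{proof}
An invertible change of coordinates in which each new $y_i$ depends only on $y_1,\dots,y_i$ multiplies $\|\cdot\|_\cN$ by a constant. After such a change, $V$ is a coordinate subspace with $\rho_i-\rho_{i-1}$ free coordinates in the $i$th block. For fixed $C\ge1$, the set $(V\cap B_T)+B_C$ then lies between two boxes with sides $\sim T$ in these coordinates and $\sim1$ in the others. Its indicator therefore has norm $\sim T^{D_\cN(V)}$. For large $C$ this indicator dominates the step function of local suprema of $1_{\Omega_T}$.
\end{proof}

The next lemma iterates the Gibbs variational principle. The corresponding duality for Brascamp--Lieb inequalities is that of Carlen and Cordero-Erausquin \cite{CC}.

\begin{lemma}[Entropy formula for mixed norms]\label{lm-gibbs}
Let $a\ge0$ be a nonzero finitely supported function on a product of $k$ sets. Then
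\[
\log\|a\|_{l^{\mathbf r}}=\max_Y\Big\{\mathbb E\log a(Y)+\sum_{i=1}^k\frac1{r_i}\ent(Y_i\mid Y_1,\dots,Y_{i-1})\Big\},
\]
where $Y=(Y_1,\dots,Y_k)$ ranges over the random variables with values in the support of $a$.
\end{lemma}
\begin{proof}
For $k=1$ this is Jensen's inequality. Equality holds for the law proportional to $a^{r_1}$, or for a point mass at a maximum of $a$ if $r_1=\infty$. For $k>1$, apply the case $k-1$ conditionally on each value of $Y_1$, and then the case $k=1$.
\end{proof}

\subsection{Flags and Dynkin quivers}
\begin{definition}
A configuration $\sM=(E;(U^j_i))$ of shape $(k_0,\dots,k_m)$ is a finite-dimensional real vector space $E$ together with flags
\[
0=U^j_0\subset U^j_1\subset\dots\subset U^j_{k_j}=E,\qquad j=0,\dots,m.
\]
The inclusions need not be strict. For a subspace $K\subset E$ we put
\[
\sM\cap K=(K;(U^j_i\cap K)),\qquad\sM/K=(E/K;((U^j_i+K)/K)),
\]
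and we call $\sM/K$ a quotient of $\sM$.
\end{definition}

As in \cite{MWZ}, we regard $\sM$ as a representation of the star quiver with arms $U^j_1\to\dots\to U^j_{k_j-1}\to E$. A direct sum decomposition of $\sM$ is a decomposition $E=K\oplus K'$ with $U=(U\cap K)\oplus(U\cap K')$ for every member $U$ of the flags. In that case $\sM\cap K\cong\sM/K'$, so direct summands are quotients.

For representations of such a quiver, the Euler form
\[
\langle\sM,\sN\rangle=\dim\Hom(\sM,\sN)-\dim\Ext^1(\sM,\sN)
\]
is a bilinear function of the two dimension vectors, and $\Ext^1(\sM,\cdot)$ preserves surjections. We also use the following classical results.

\begin{theorem}[{Gabriel \cite{Gab}; see also \cite{BGP} and \cite[Chapter VIII]{ARS}}]\label{thm-gab}
For a Dynkin quiver, over any field, the following statements hold.
\begin{enumerate}
\item[(i)] The dimension vector gives a bijection between the isomorphism classes of indecomposable representations and the positive roots. The entries of a root are at most $6$. In type $A$ the positive roots are the indicators of intervals.
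\item[(ii)] Every endomorphism of an indecomposable representation is a scalar.
\item[(iii)] The indecomposable representations can be numbered $\sX_1,\sX_2,\dots$ so that $\Ext^1(\sX_a,\sX_b)=0$ for $a\le b$.
\end{enumerate}
\end{theorem}

In (iii), any numbering that increases along the arrows of the Auslander--Reiten quiver will do. The Dynkin hypothesis enters Section 3 through the following two consequences.

\begin{lemma}[Simultaneous lifting]\label{lm-lift}
Let $\sM\ne0$ be a configuration of Dynkin shape. There are a subspace $K\ne0$ and a projection $\pi:E\to K$ with $\pi U^j_i=U^j_i\cap K$ for all $i,j$, having the following property. For any linear maps $\psi_0,\dots,\psi_m:E\to K$ there is a single linear map $\varphi:E\to K$ such that
\[
(\varphi-\psi_j)U^j_i\subset U^j_i\cap K\qquad\text{for all }i,j.
\]
\end{lemma}
\begin{proof}
Decompose $\sM$ into indecomposables. Let $\sX=\sM\cap K$ be a summand with the largest number in Theorem \ref{thm-gab}(iii), and let $\pi$ be the projection along the other summands. Then $\Ext^1(\sM,\sX)=0$. Equip $K\oplus E$ with the flags
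\[
\{(u+\psi_jv,v):u\in U^j_i\cap K,\ v\in U^j_i\}.
\]
This configuration is an extension with subrepresentation $\sX$ and quotient $\sM$, so it splits. A splitting has the form $v\mapsto(\varphi v,v)$, and $\varphi$ is the required map.
\end{proof}

\begin{lemma}[Steps of dimension one]\label{lm-thin}
Let $\sY=(Y;(Y^j_i))$ be an indecomposable configuration. Suppose that its shape is still Dynkin when $k_j$ is increased by one. Then $\dim(Y^j_i/Y^j_{i-1})\le1$ for all $i$.
\end{lemma}
\begin{proof}
Otherwise two different subspaces of equal dimension lie between $Y^j_{i-1}$ and $Y^j_i$. Inserting one or the other into the flag gives two indecomposable configurations with the same dimension vector. They are isomorphic by Theorem \ref{thm-gab}(i). An isomorphism between them is an automorphism of $\sY$, hence a scalar. So the two subspaces coincide, which is a contradiction.
\end{proof}

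\section{First characterizations: rank functions on flags}

Let $\mathcal R$ be a real vector space with a preorder $\preceq$ defined by a convex cone. This generality will absorb rounding errors in Section 4. A \emph{rank function} on $E$ is a map $h$ from the subspaces of $E$ to $\mathcal R$ such that $h(0)=0$ and
\[
h(U)\preceq h(U')\ \text{ for }U\subset U',\qquad h(U+U')+h(U\cap U')\preceq h(U)+h(U')\ \text{ for all }U,U'.
\]
It restricts to a rank function on every subspace $K$. It also induces the rank function $h_K(U/K)=h(U)-h(K)$ on $E/K$.

For a configuration $\sM$ and real numbers $c=(c^j_i)$ of arbitrary sign, put
\[
\Theta_c(\sM,h)=\sum_{j=0}^m\sum_{i=1}^{k_j}c^j_i\big(h(U^j_i)-h(U^j_{i-1})\big),\qquad\Theta_c(\sM)=\Theta_c(\sM,\dim).
\]

\begin{theorem}\label{thm-rank}
Let $\sM$ be a configuration of Dynkin shape. If $\Theta_c(\sM/K)\ge0$ for every subspace $K\subset E$, then $\Theta_c(\sM,h)\succeq0$ for every rank function $h$ on $E$.
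\end{theorem}

The converse is trivial, since $U\mapsto\dim((U+K)/K)$ is a rank function.

\subsection{Nonnegative coefficients}
The following lemma is the discrete finiteness theorem of \cite{BCCT2}, restated for rank functions. We include the proof, which is their argument by critical subspaces.

\begin{lemma}\label{lm-BL}
Let $U_1,\dots,U_s\subset E$ be subspaces, $\theta_\nu\ge0$ and $\lambda\in\R$. Suppose that
\begin{equation}\label{BLc}
\sum_\nu\theta_\nu\dim\big((U_\nu+K)/K\big)\ge\lambda\dim(E/K)\qquad\text{for all }K\subset E.
\end{equation}
Then $\sum_\nu\theta_\nu h(U_\nu)\succeq\lambda h(E)$ for every rank function $h$.
\end{lemma}
\begin{proof}
Since $h\succeq0$, we may assume $\lambda=1$ and $E\ne0$. We use induction on $\dim E$. Only finitely many distinct inequalities occur in \eqref{BLc}, so they define a polyhedron in $[0,\infty)^s$. Each of its points dominates a convex combination of vertices. Thus we may assume that $\theta$ is a vertex.

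\textbf{Case 1: equality holds in \eqref{BLc} for some $K\ne0,E$.} The hypothesis passes to $E/K$. For $K'\subset K$ we have
\[
\dim\frac{U_\nu+K'}{K'}=\dim\frac{U_\nu+K}{K}+\dim\frac{(U_\nu\cap K)+K'}{K'}.
\]
Subtracting the equality for $K$ from the inequality for $K'$ shows that the hypothesis also holds for the subspaces $U_\nu\cap K$ of $K$. By induction,
\[
\sum_\nu\theta_\nu h(U_\nu)\succeq\sum_\nu\theta_\nu h(U_\nu\cap K)+\sum_\nu\theta_\nu h_K\big((U_\nu+K)/K\big)\succeq h(K)+h_K(E/K)=h(E).
\]

\textbf{Case 2: there is no such $K$.} Apart from the constraint given by $K=0$, all nontrivial active constraints have the form $\theta_\nu=0$. Hence only one coordinate, say $\theta_1$, is nonzero. Taking $K=U_1$ gives $U_1=E$, and taking $K=0$ gives $\theta_1\ge1$. The conclusion follows.
\end{proof}

\subsection{Removal of the negative coefficients}
For $i<k_j$, the coefficient of $h(U^j_i)$ in $\Theta_c(\sM,h)$ is $c^j_i-c^j_{i+1}$. So Lemma \ref{lm-BL} applies when $c$ is nonincreasing along each flag. In general we consider the running minima
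\[
\tilde c^j_i=\min\{c^j_1,\dots,c^j_i\}.
\]
Replacing $c$ by $\tilde c$ strengthens the inequality, and may make it false on $\sM$. The main point is that it remains true on the summand provided by Lemma \ref{lm-lift}.

\begin{proposition}\label{pp-key}
Let $\sM\ne0$ be a configuration of Dynkin shape in which all inclusions are strict. Suppose that $\Theta_c\ge0$ on all quotients of $\sM$, and let $K$ be as in Lemma \ref{lm-lift}. Then $\Theta_{\tilde c}\ge0$ on all quotients of $\sM\cap K$.
\end{proposition}
\begin{proof}
Suppose not. Let $\sY=(Y;(Y^j_i))$ be a quotient of $\sM\cap K$ with $\Theta_{\tilde c}(\sY)<0$ and $\dim Y$ minimal. Every linear map $E\to Y$ lifts to $K$. Hence Lemma \ref{lm-lift} remains valid with $Y$ and $Y^j_i$ in place of $K$ and $U^j_i\cap K$. We again write $\pi$ for the resulting surjection $E\to Y$, so that $\pi U^j_i=Y^j_i$.

For each $j$, divide $\{1,\dots,k_j\}$ into the maximal intervals $[a,b]$ on which $\tilde c^j$ is constant, and call them \emph{blocks}. On such a block $\tilde c^j_i=c^j_a$. Therefore
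\begin{equation}\label{blocks}
\Theta_{\tilde c}(\sY)=\sum_j\sum_{[a,b]}c^j_a\big(\dim Y^j_b-\dim Y^j_{a-1}\big).
\end{equation}
We shall construct a linear map $f:E\to Y$ such that
\begin{equation}\label{goal}
fU^j_i=Y^j_b\qquad\text{for every $j$, every block $[a,b]$ and every }i\in[a,b].
\end{equation}
Then $\Theta_c(\sM/\ker f)$ equals the right side of \eqref{blocks}, which is negative. This contradicts the hypothesis.

\textbf{Step 1: the size of the blocks.} Let $\sY^\flat$ be obtained from $\sY$ by keeping in each flag only the members $Y^j_b$ with $b$ the right endpoint of a block. Suppose that $Y=K'\oplus K''$ is a nontrivial direct sum decomposition of $\sY^\flat$. Formula \eqref{blocks}, applied to $\sY$, $\sY/K'$ and $\sY/K''$, gives
\[
\Theta_{\tilde c}(\sY)=\Theta_{\tilde c}(\sY/K')+\Theta_{\tilde c}(\sY/K'').
\]
The right side is nonnegative by minimality, which is impossible. So $\sY^\flat$ is indecomposable.

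If the $j$th flag has a block with $a<b$, then the $j$th flag of $\sY^\flat$ has length less than $k_j$. Lemma \ref{lm-thin} applies and gives $\dim(Y^j_b/Y^j_{a-1})\le1$. Call a block \emph{late} if $Y^j_a\ne Y^j_b$. A late block has $a<b$, and hence
\begin{equation}\label{late}
Y^j_a=Y^j_{a-1},\qquad Y^j_b=Y^j_{a-1}+\R u^j_a
\end{equation}
for some vector $u^j_a$.

\textbf{Step 2: construction of $f$.} The inclusions in $\sM$ are strict. So for each late block we can choose $v^j_a\in U^j_a$ and a linear form $\ell^j_a$ on $E$ which vanishes on $U^j_{a-1}$ and satisfies $\ell^j_a(v^j_a)=1$. Put
\[
\psi_j(v)=\sum_{[a,b]\text{ late}}\ell^j_a(v)\,u^j_a,
\]
where the sum runs over the late blocks of the $j$th flag. By Lemma \ref{lm-lift} there is $\varphi:E\to Y$ with $(\varphi-\psi_j)U^j_i\subset Y^j_i$ for all $i,j$. Let $f=\pi+t\varphi$ with $t>0$ small.

\textbf{Step 3: verification of \eqref{goal}.} Fix $j$ and omit it from the notation. Let $i$ belong to the block $[a,b]$. The forms attached to subsequent blocks vanish on $U_i$. Hence $\psi U_i\subset Y_b$, and so $fU_i\subset Y_b$.

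If $Y_i=Y_b$, then $f:U_i\to Y_b$ is onto for $t=0$, and thus also for small $t$. This proves \eqref{goal} for all blocks which are not late, and for the right endpoint of every block.

Now let $[a,b]$ be late. We already know that $fU_{a-1}=Y_{a-1}$. The vectors $\pi v_a$, $(\varphi-\psi)v_a$ and $\psi v_a-u_a$ all lie in $Y_a=Y_{a-1}$. Hence $fv_a\in tu_a+Y_{a-1}$. By \eqref{late} we get $fU_a=Y_b$, and \eqref{goal} follows on the whole block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rank}]
We use induction on $\dim E$, for all Dynkin shapes and all $c$ at once. The case $E=0$ is trivial. We may delete every step with $U^j_i=U^j_{i-1}$, together with its coefficient $c^j_i$. This changes neither the hypothesis nor the conclusion, and the shape remains Dynkin. So assume that all inclusions are strict, and take $K$ from Lemma \ref{lm-lift}.

Fix a flag, omit the index $j$, and put
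\[
g_i=h(U_i)+h(K)-h(U_i+K),\qquad0\le i\le k.
\]
Then $g_0=0$ and $g_k=h(K)$. Submodularity for the pair $U_i,K$ gives $g_i\succeq h(U_i\cap K)$. Submodularity for the pair $U_i,\,U_{i-1}+K$, together with monotonicity, gives $g_i\succeq g_{i-1}$. Since $c_i\ge\tilde c_i\ge\tilde c_{i+1}$, we obtain
\begin{align*}
\sum_{i=1}^kc_i(g_i-g_{i-1})&\succeq\sum_{i=1}^k\tilde c_i(g_i-g_{i-1})=\tilde c_kh(K)+\sum_{i=1}^{k-1}(\tilde c_i-\tilde c_{i+1})g_i\\
&\succeq\tilde c_kh(K)+\sum_{i=1}^{k-1}(\tilde c_i-\tilde c_{i+1})h(U_i\cap K).
\end{align*}
Summing over the flags yields
\[
\Theta_c(\sM,h)\succeq\Theta_c(\sM/K,h_K)+\Theta_{\tilde c}(\sM\cap K,h).
\]
The first term on the right is $\succeq0$ by induction. The second has the form $\sum_\nu\theta_\nu h(U_\nu\cap K)-\lambda h(K)$ with $\theta_\nu\ge0$. Proposition \ref{pp-key} is exactly the hypothesis \eqref{BLc} for this expression, so it is $\succeq0$ by Lemma \ref{lm-BL}.
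\end{proof}

\section{Second characterizations: mixed-norm inequalities}

Let $\cN_j=(y^j,\mathbf r^j)$, $0\le j\le m$, be mixed structures. Let $E$ be the dual of $\R^n$, and let $U^j_i\subset E$ be spanned by the components of $y^j_1,\dots,y^j_i$. This defines a configuration $\sM$ of the same shape. With
\begin{equation}\label{costs}
c^0_i=-1/r^0_i,\qquad c^j_i=1/r^j_i\quad(j\ge1),
\end{equation}
and with $V^\perp\subset E$ the annihilator of $V$, we have
\begin{equation}\label{dict}
\Theta_c(\sM/V^\perp)=\sum_{j=1}^mD_{\cN_j}(V)-D_{\cN_0}(V).
\end{equation}
Thus \eqref{SC} says that $\Theta_c\ge0$ on all quotients of $\sM$.

\subsection{Sufficiency of subspaces for Dynkin shapes}
\begin{proof}[Proof of Theorem \ref{thm-main}]
\textbf{``Only if'' part.} Take $F_j=1_{\Omega_T}$ for all $j$ and let $T\to\infty$. By Lemma \ref{lm-test}, either inequality implies \eqref{SC}. Also $\|F(\cdot/t)\|_\cN=t^{D_\cN(\R^n)}\|F\|_\cN$ for every $t>0$, so \eqref{LE} forces equality for $V=\R^n$.

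\textbf{``If'' part of (a).} Let $\mathcal R$ be the space of real functions of the law of a finitely valued random vector $X\in\R^n$. Write $u\preceq v$ if $u-v$ is bounded above. For a finite set $A\subset E$ put
\[
H_A(X)=\ent\big((\fl{\ell(X)})_{\ell\in A}\big).
\]
If $\ell'$ is in the span of $A$, then the integers $\fl{\ell(X)}$, $\ell\in A$, determine $\fl{\ell'(X)}$ up to a bounded number of possibilities. Hence, up to a bounded function, $H_A$ depends only on the span of $A$.

Choose a basis $A(U)$ of each subspace $U$ and set $h(U)=H_{A(U)}$. Shannon's inequalities state that $H_A\le H_{A\cup A'}$ and $H_{A\cup A'}+H_{A\cap A'}\le H_A+H_{A'}$. Applying them to bases of $U$ and $U'$ which extend a common basis of $U\cap U'$, we see that $h$ is a rank function. Define
\[
\mathcal E_j(X)=\sum_{i=1}^{k_j}\frac1{r^j_i}\ent\big(\fl{y^j_i(X)}\ \big|\ \fl{y^j_1(X)},\dots,\fl{y^j_{i-1}(X)}\big).
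\]
By \eqref{dict}, Theorem \ref{thm-rank} and the chain rule, there is a constant $C$ such that
\begin{equation}\label{entineq}
\mathcal E_0(X)\le\sum_{j=1}^m\mathcal E_j(X)+C\qquad\text{for every }X.
\end{equation}

Let $F=F_1\cdots F_m$, where we may assume that all $\|F_j\|^*_{\cN_j}$ are finite and $F\ne0$. Let $S\subset\R^n$ be a nonempty finite set on which $F$ does not vanish and $\fl{y^0}$ is injective. Put $a_S(\fl{y^0(w)})=|F(w)|$ for $w\in S$, and $a_S=0$ elsewhere on $\Z^n$. By Lemma \ref{lm-gibbs} there is an $S$-valued $X$ for which the first equality below holds:
\begin{align*}
\log\|a_S\|_{l^{\mathbf r^0}}&=\mathbb E\log|F(X)|+\mathcal E_0(X)\\
&\le C+\sum_{j=1}^m\big(\mathbb E\log|F_j(X)|+\mathcal E_j(X)\big)\le C+\sum_{j=1}^m\log\|F_j\|^*_{\cN_j}.
\end{align*}
The first inequality is \eqref{entineq}. The second is Lemma \ref{lm-gibbs} for the local suprema of $|F_j|$, restricted to the range of $\fl{y^j(X)}$. Since $\|F\|^*_{\cN_0}=\sup_S\|a_S\|_{l^{\mathbf r^0}}$, we obtain \eqref{AM}.

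\textbf{``If'' part of (b).} Multiplying all exponents by a number $s>0$ preserves the hypotheses, and corresponds in \eqref{LE} to replacing $F_j$ by $|F_j|^{1/s}$. So we may assume that all exponents are at least $1$. Let $F_j\ge0$ have finite norm, and let $F_j^\varepsilon(w)$ be its average over $w+B_\varepsilon$.

The step function of local suprema of $F^1_j$ is $\lesssim F_j*1_{B_R}$ for a fixed $R$. Minkowski's inequality therefore gives $\|F^1_j\|^*_{\cN_j}\lesssim\|F_j\|_{\cN_j}$. By part (a),
\[
\|F^\varepsilon_1\cdots F^\varepsilon_m\|_{\cN_0}\lesssim\|F_1\|_{\cN_1}\cdots\|F_m\|_{\cN_m}
\]
for $\varepsilon=1$. By dilation and the equality for $V=\R^n$, this holds for every $\varepsilon>0$ with the same constant. Lebesgue's differentiation theorem and Fatou's lemma give \eqref{LE} as $\varepsilon\to0$.

Finally, every quotient of $\sM$ is a direct sum of indecomposable configurations. These are again quotients of $\sM$, and $\Theta_c$ is additive on direct sums. By Theorem \ref{thm-gab}(i) they have dimension at most $6$. Since $\dim(E/V^\perp)=\dim V$, the last assertion follows.
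\end{proof}

\begin{remark}
Without the integer parts, $H_A(X)$ defines a real-valued rank function for each fixed $X$. So for Dynkin shapes the same proof shows that \eqref{SC} implies the analogue of \eqref{LE} for counting measures, with constant $1$.
\end{remark}

\subsection{Counterexamples for the other shapes}
We use two known devices. One is the stability functional $\langle\sR,\cdot\rangle-\langle\cdot,\sR\rangle$ of Schofield \cite{Sch}. The other is the injectivity of a projection of large slope on a lattice box, which also gives a lower bound for sum-difference exponents in \cite{Tao}.

\begin{proof}[Proof of Theorem \ref{thm-fail}]
\textbf{Step 1: the flags.} A shape violating \eqref{DY} has entries which dominate, in some order, one of the four shapes in the first column below.
\[
\begin{array}{c|c|l|c}
\text{shape}&n&\text{dimensions in the flags of }\sR&\text{type of }\sR\\\hline
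(2,2,2,2)&2&(1,2),\ (1,2),\ (1,2),\ (2)&D_4\\
(3,3,3)&3&(1,2,3),\ (1,2,3),\ (2,3)&E_6\\
(2,4,4)&4&(2,4),\ (1,2,3,4),\ (2,3,4)&E_7\\
(2,3,6)&6&(3,6),\ (2,4,6),\ (2,3,4,5,6)&E_8
\end{array}
\]
The third column describes the highest root of the diagram in the fourth. Let $\sR$ be the indecomposable representation over $\mathbb Q$ with this dimension vector. Its maps are injective: its restriction to an arm and the centre is a sum of interval representations, and an interval missing the centre would split off from $\sR$. Extending scalars, we regard $\sR$ as a configuration of rational subspaces of $E=(\R^n)^*$. Its endomorphisms are scalars and $\Ext^1(\sR,\sR)=0$.

The last flag of $\sR$ begins with a plane $P$. Choose a basis $u,v$ of $P$ consisting of forms with integer coefficients. For a positive integer $\lambda$, let $\sM_\lambda$ be obtained from $\sR$ by inserting the line $\R(u+\lambda v)$ before $P$. Let $\sM_\infty$ be obtained by inserting a second copy of $P$ instead. These configurations have the shape in the first column.

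\textbf{Step 2: the exponents.} Let $\sN$ be a configuration of that shape, and let $N_1\subset N_2$ be the members of its last flag with indices $1$ and $2$. Let $\sN^\circ$ be $\sN$ with $N_1$ deleted. Put
\[
\Theta(\sN)=\langle\sR,\sN^\circ\rangle-\langle\sN^\circ,\sR\rangle+\dim N_2-2\dim N_1.
\]
This is a linear function of the dimension vector, so $\Theta=\Theta_b$ for some coefficients $b=(b^j_i)$ independent of $\lambda$. We have
\[
\Theta(\sM_\lambda)=0,\qquad\Theta(\sM_\infty)=-2.
\]
Let $\sN=\sM_\lambda/K$ with $K\ne0,E$. Then $\sN^\circ=\sR/K$ satisfies $\Hom(\sR,\sN^\circ)\ne0$ and $\Ext^1(\sR,\sN^\circ)=0$. Also $\Hom(\sN^\circ,\sR)=0$, because no nonzero endomorphism of $\sR$ vanishes on $K$. Hence
\[
\Theta(\sN)\ge1+\dim N_2-2\dim N_1\ge1-\dim N_1\ge0 .
\]
So $\Theta\ge0$ on all quotients of $\sM_\lambda$.

To reach the prescribed shape, repeat the member $E$ and add flags $0\subset E=\dots=E$, giving the new steps the coefficient $0$. Number the flags as prescribed. For $C$ large and then $\varepsilon>0$ small, the formulas
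\[
1/r^0_i=\varepsilon(mC-b^0_i),\qquad1/r^j_i=\varepsilon(C+b^j_i)\quad(j\ge1)
\]
define exponents in $(1,\infty)$. The coefficients \eqref{costs} then satisfy $\Theta_c=\varepsilon\Theta$. Since the flags of $\sM_\lambda$ are rational, they come from coordinates $y^j\in GL(n,\Z)$. By \eqref{dict}, the resulting structures $\cN_j$ satisfy \eqref{SC}, with equality for $V=\R^n$, for every $\lambda$.

\textbf{Step 3: the test sets.} For a finite set $S\subset\Z^n$ put
\[
|S|_j=\|1_{y^j(S)}\|_{l^{\mathbf r^j}},\qquad Q(S)=\frac{|S|_0}{|S|_1\cdots|S|_m}.
\]
The number $|S|_j$ depends only on $\mathbf r^j$ and on the partitions of $S$ induced by the members of the $j$th flag.

Take $S=\{1,\dots,T\}^n$. If $\lambda$ is large in terms of $T$, then $u+\lambda v$ and $(u,v)$ induce the same partition of $S$. So $Q(S)$ can be computed in fixed $GL(n,\Z)$ coordinates for the flags of $\sM_\infty$. In those coordinates $S$ lies between two lattice cubes of side $\sim T$. Therefore
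\[
Q(S)\sim T^{-\varepsilon\Theta(\sM_\infty)}=T^{2\varepsilon},
\]
with constants independent of $T$ and $\lambda$. Fix $T$, and then $\lambda$, so that $Q(S)>1$.

For $s\ge1$ let $S_s=S+BS+\dots+B^{s-1}S$. Here $B$ is an integer larger than the oscillation on $S$ of every component $\ell$ of every $y^j$. For $w_0,\dots,w_{s-1}\in S$, the value $\ell(\sum_\nu B^\nu w_\nu)$ determines each $\ell(w_\nu)$. Thus, after relabelling the values of each coordinate, $1_{y^j(S_s)}$ is the $s$-fold tensor power of $1_{y^j(S)}$. Hence $|S_s|_j=|S|_j^s$, and $Q(S_s)=Q(S)^s\to\infty$.

Fix $\delta>0$ so small that $y^j(B_\delta)\subset(-1/2,1/2)^n$ for all $j$, and let $F=1_{S_s+B_\delta}$. Then $\|F\|_{\cN_j}\sim\|F\|^*_{\cN_j}\sim|S_s|_j$, uniformly in $s$. Taking $F_1=\dots=F_m=F$ and letting $s\to\infty$ disproves \eqref{AM} and \eqref{LE}.
\end{proof}

\section{Third characterizations: applications for metaplectic Wigner distributions}

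\begin{proof}[Proof of Theorem \ref{thm-W}]
We treat BMM. The proof for BMW is the same, with $z$ and $\zeta$ interchanged. On the space $\R^{2d}\times\R^{2d}$ of pairs $(w_1,w_2)$, with $(z,\zeta)$ as in \eqref{cov}, consider
\begin{gather*}
\cN_0=\big((\zeta,z),(q,p)\big),\\
\cN_1=\big((\xi_1,x_1,w_2),(q_1,p_1,\infty)\big),\qquad\cN_2=\big((\xi_2,x_2,w_1),(q_2,p_2,\infty)\big).
\end{gather*}
The shape is $(2,3,3)$, of type $E_6$. With $F_j(w_1,w_2)=V_gf_j(w_j)$, formula \eqref{cov} and Lemma \ref{lm-GS} give
\begin{equation}\label{transfer}
\|W_\cA(f_1,f_2)\|_{M^{p,q}}\sim\|F_1F_2\|_{\cN_0},\qquad\|F_j\|^*_{\cN_j}\lesssim\|f_j\|_{M^{p_j,q_j}}.
\end{equation}
Write $D_j=D_{\cN_j}$. If $V_1,V_2$ are the two projections of a subspace $V$, then
\[
D_0(V)=\frac{\dim\zeta(V)}q+\frac{\dim(V\cap\ker\zeta)}p,\qquad
D_j(V)=\frac{\dim\xi_j(V_j)}{q_j}+\frac{\dim(V_j\cap\ker\xi_j)}{p_j}.
\]

\textbf{``Only if'' part.} Let $V=V_1\times V_2$. Put $\Omega^j=(V_j\cap B_T)+B_1$ and $\Gamma_j=\{\fl w:w\in\Omega^j\}$. Fix a large integer $N$ depending only on $d$. For a residue class $\nu\in\Z^{2d}/N\Z^{2d}$ set
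\[
f_{j,\nu}=\sum_{\gamma\in\Gamma_j\cap\nu}M_{\gamma_2}T_{\gamma_1}g.
\]
Lemmas \ref{lm-GS} and \ref{lm-test} give $\|f_{j,\nu}\|_{M^{p_j,q_j}}\lesssim T^{D_j(V)}$. If $w\in\Omega^j$ and $\fl w\in\nu$, then
\[
|V_gf_{j,\nu}(w)|\ge e^{-\pi d}-\sum_{0\ne l\in\Z^{2d}}e^{-\pi|w-\fl w-Nl|^2/2}\ge\tfrac12e^{-\pi d}.
\]
Consequently
\[
1_{(V\cap B_T)+B_1}(w_1,w_2)\lesssim\sum_{\nu,\nu'}|V_gf_{1,\nu}(w_1)|\,|V_gf_{2,\nu'}(w_2)|.
\]
The number of terms does not depend on $T$. By Lemma \ref{lm-test}, \eqref{transfer} and \eqref{BMM}, we get $T^{D_0(V)}\lesssim T^{D_1(V)+D_2(V)}$. Hence $D_0(V)\le D_1(V)+D_2(V)$.

\textbf{Test 1.} The subspaces $\R w\times\{0\}$ and $\{0\}\times\R w$ give \eqref{C1} and \eqref{C2}.

\textbf{Test 2.} If $Z_1w_1=Z_2w_2\ne0$, then $\zeta$ has rank one on $\R w_1\times\R w_2$. This subspace gives \eqref{C3}.

\textbf{``If'' part.} By \eqref{transfer} and Theorem \ref{thm-main}(a), it suffices to prove $D_0(V)\le D_1(V)+D_2(V)$ for all $V$. Enlarging $V$ to $V_1\times V_2$ does not decrease $D_0$ and does not change $D_1$ or $D_2$. So let $V=V_1\times V_2$ and $\Lambda=V\cap\ker\zeta$. The inclusions and projections
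\[
V_1\cap\ker\xi_1\longrightarrow V_1\longleftarrow\Lambda\longrightarrow V_2\longleftarrow V_2\cap\ker\xi_2
\]
form a representation of a quiver of type $A_5$, which is a direct sum of interval representations. Hence there are bases $\mathcal B_j$ of $V_j$ with two properties. First, $V_j\cap\ker\xi_j$ is spanned by a subset of $\mathcal B_j$, so that
\[
D_j(V)=\sum_{b\in\mathcal B_j}\frac1{e_j(b)}.
\]
Second, $\Lambda$ has a basis of vectors of the forms $(b_1,0)$, $(0,b_2)$ and $(b_1,b_2)$, with $b_j\in\mathcal B_j$, in which each element of $\mathcal B_1\sqcup\mathcal B_2$ occurs at most once.

Suppose that $\alpha$ elements occur alone, $\beta$ elements do not occur, and there are $\kappa$ pairs. Then $\dim\Lambda=\alpha+\kappa$ and $\dim\zeta(V)=\beta+\kappa$, so
\[
D_0(V)=\frac\alpha p+\frac\beta q+\kappa\Big(\frac1p+\frac1q\Big).
\]
An element $b\in\mathcal B_j$ satisfies $Z_jb=0$ exactly when it occurs alone, and each pair satisfies $Z_1b_1=Z_2b_2\ne0$. Apply \eqref{C1} to the elements occurring alone, \eqref{C2} to those not occurring, and \eqref{C3} to the pairs. The sum of these inequalities is the desired one.
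\end{proof}

\begin{remark}\label{rk-ex}
For $W_\tau$ and BMM one has $Z_1w=Z_2w=(\xi,-x)$. The conditions become $p_j,q_j\le q$ and
\[
\frac1p+\frac1q\le\min\Big\{\frac1{p_1}+\frac1{p_2},\ \frac1{q_1}+\frac1{q_2}\Big\},
\]
as in \cite{CN,Cor,GCFZ}. For BMW one has $Z_1w=((1-\tau)x,\tau\xi)$ and $Z_2w=-(\tau x,(1-\tau)\xi)$, which gives the same answer for $0<\tau<1$. At $\tau=0$ both maps have kernels and their ranges meet only at $0$. We then get $q_1,p_2\le p$ and $p_1,q_1,q_2\le q$, the endpoint result of \cite{GCFZ}. A range of a different form occurs for $W_{1/2}(f_1,\widehat{f_2})$, where BMM holds exactly when $p_j,q_j\le q$ and
\[
\frac1p+\frac1q\le\min\Big\{\frac1{p_1}+\frac1{q_2},\ \frac1{q_1}+\frac1{p_2},\ \frac1{q_1}+\frac1{q_2}\Big\}.
\]
\end{remark}

\section{Complements: metaplectic pseudodifferential operators}

For $\sigma\in\cS'(\R^{2d})$, the operator $\Op_\cA(\sigma)$ of \cite{CR1,CGR} is defined by
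\[
\langle\Op_\cA(\sigma)f,u\rangle=\langle\sigma,W_\cA(u,f)\rangle,\qquad f,u\in\cS(\R^d).
\]
Let $\cM^{p,q}$ denote the closure of $\cS$ in $M^{p,q}$.

\begin{theorem}\label{thm-op}
Let $p,q,p_j,q_j\in[1,\infty]$. The operator $\Op_\cA(\sigma):\cM^{p_1,q_1}\to M^{p_2,q_2}$ is bounded for every $\sigma\in M^{p,q}(\R^{2d})$ if and only if \eqref{C1}--\eqref{C3} hold with $(p_1,q_1,p_2,q_2,p,q)$ replaced by $(p_2',q_2',p_1,q_1,p',q')$. The same is true for symbols in $W(\mathscr FL^p,L^q)$, with the block rows $1,2$ in \eqref{defZ}.
\end{theorem}
\begin{proof}
We argue as in \cite[Proposition 6.1]{GCFZ}. The map $\sigma\mapsto\Op_\cA(\sigma)$ has closed graph, because $W_\cA(u,f)$ is a Schwartz function. So boundedness for every $\sigma$ is equivalent to
\[
|\langle\sigma,W_\cA(u,f)\rangle|\lesssim\|\sigma\|_{M^{p,q}}\|u\|_{M^{p_2',q_2'}}\|f\|_{M^{p_1,q_1}}.
\]
By duality, this says that $W_\cA$ is bounded from $\cM^{p_2',q_2'}\times\cM^{p_1,q_1}$ to $M^{p',q'}$. Now apply Theorem \ref{thm-W}. The argument for amalgam symbols is identical.
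\end{proof}

In particular, we can identify the quantizations for which Sj\"ostrand's boundedness theorem \cite{Sjo} remains true. The triangularity condition below is the one found in \cite{FS} for metaplectic operators.

\begin{theorem}
Let $1<r,s<\infty$. The operator $\Op_\cA(\sigma)$ is bounded on $M^{r,s}(\R^d)$ for every $\sigma\in M^{\infty,1}(\R^{2d})$ if and only if $Z_1$ and $Z_2$ are invertible and either $r=s$ or $Z_2^{-1}Z_1$ is block upper triangular.
\end{theorem}
\begin{proof}
By Theorem \ref{thm-op}, we must check \eqref{C1}--\eqref{C3} for the exponents $(r',s',r,s,1,\infty)$. Condition \eqref{C1} says that $Z_1$ and $Z_2$ are injective, and \eqref{C2} always holds. With $G=Z_2^{-1}Z_1$, condition \eqref{C3} reads $e_2(Gw)\le e_1(w)'$ for all $w\ne0$.

If $G$ preserves $\R^d\times\{0\}$, this is an equality. Otherwise $G$ maps some vector of this subspace out of it, and maps some vector outside it into it. The condition then amounts to $s\le r$ and $r\le s$.
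\end{proof}

\end{document}
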